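\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\rmax}{\mathop{\widetilde{\max}}\nolimits}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem*{ta}{Theorem A}
\newtheorem*{ca}{Corollary A$_1$}
\newtheorem*{tb}{Theorem B}
\newtheorem*{tc}{Theorem C}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]

\begin{document}

\title[Holomorphic flows on compact l.c.K. manifolds]
{Holomorphic flows without fixed points on compact locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
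Kamishima and Ornea proved that a compact non-K\"ahler locally conformally K\"ahler (l.c.K.) manifold with a conformal holomorphic flow is conformally Vaisman. Later extensions require a compact group of biholomorphisms. We treat arbitrary holomorphic flows without fixed points. In the presence of such a flow, the Lee class contains an l.c.K. metric with potential if and only if the integral of the Lee form grows linearly along at least one orbit. If the derivative of the flow grows sublinearly, there is a Vaisman metric, and linear growth does not suffice. The proofs rest on a third result: every holomorphic flow on a compact l.c.K. manifold has zero topological entropy.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g,J)$ is a compact connected Hermitian manifold of complex dimension $n\geq2$, with fundamental form $\omega=g(J\cdot,\cdot)$. The metric is \emph{locally conformally K\"ahler} (l.c.K.) when $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the \emph{Lee form}. We always assume that $\theta$ is not exact. On the universal covering $p:\tilde M\to M$ write $p^*\theta=-d\tau$. Then $\Omega=e^{\tau}p^*\omega$ is K\"ahler, and the deck group $\Gamma$ acts by homotheties:
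\[
\gamma^*\Omega=\rho(\gamma)\,\Omega,\qquad \rho:\Gamma\to\RR^+ .
\]
Functions, forms and currents obeying this law are called \emph{automorphic}. The metric \emph{has a potential} if $\Omega=dd^c\f$ with $\f$ smooth, positive and automorphic \cite{OV1}. It is \emph{Vaisman} if $\theta$ is parallel; such metrics have a potential.

Kamishima and Ornea \cite[Theorem A]{KO} showed that a holomorphic action of $\CC$ by conformal maps forces $g$ to be conformal to a Vaisman metric. This criterion has been extended in two ways. Ornea and Verbitsky \cite{OV2} obtained a metric with potential from a holomorphic circle action on whose orbits $\theta$ has non-zero integral (see also \cite{Is}). Istrati \cite{Is} obtained a Vaisman metric from a compact torus of biholomorphisms whose Lie algebra contains a complex line. In all three results a compact group acts, and one may work with an invariant metric. Our aim is to dispense with compactness.

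A non-zero real holomorphic vector field $V$ generates, together with $JV$, a \emph{holomorphic flow} $\{\phi_t\}_{t\in\CC}$. Its lift to $\tilde M$, denoted in the same way, commutes with $\Gamma$. For $x\in\tilde M$, let $a(x,r)$ be the $\Omega$-area, counted with multiplicity, of the disc $t\mapsto\phi_t(x)$, $|t|<r$.

\begin{de}
The flow \emph{drifts} if there is a point $x\in\tilde M$ with
\[
\limsup_{|t|\to\infty}\frac{|\tau(\phi_tx)-\tau(x)|}{|t|}>0 .
\]
\end{de}

The numerator is the absolute value of the integral of $\theta$ along the orbit, so drift depends only on the Lee class $[\theta]$. It is what remains of the notion of a non-trivial homothety when the flow is not conformal. Our main result, proved in \S3, is:

\begin{ta}
Let $M$ be a compact l.c.K. manifold with a holomorphic flow without fixed points. The following are equivalent:
\begin{enumerate}
\item the flow drifts;
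\item $a(x,r)/r^2\to\infty$ as $r\to\infty$, for every $x\in\tilde M$;
\item $M$ admits an l.c.K. metric with potential and Lee class $[\theta]$.
\end{enumerate}
When they hold, $a(x,r)$ grows exponentially for every $x$.
\end{ta}

Condition (1) concerns a single orbit, and $[\theta]$ may be irrational. Part (a) of the next statement contains the criterion of \cite{OV2}.

\begin{ca}
Let $M$ be a compact l.c.K. manifold.

{\rm(a)} Suppose that a holomorphic vector field $V$ satisfies $\theta(V)\neq0$ everywhere, or that $V$ has no zeros and has one closed integral curve on which $\theta$ has non-zero integral. Then $M$ admits an l.c.K. metric with potential.

{\rm(b)} If $n\geq3$, then $M$ admits an l.c.K. metric with potential if and only if it has a holomorphic flow without fixed points which drifts for some l.c.K. metric.
\end{ca}

In place of averaging we use the following theorem, proved in \S2. For K\"ahler manifolds the corresponding fact is due to Gromov \cite{Gr}.

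\begin{tb}
Every element of a holomorphic flow on a compact l.c.K. manifold has zero topological entropy.
\end{tb}

The examples in \S4 show that the conclusion of Theorem A cannot be improved to a Vaisman metric. In \S5 we determine a growth condition which does give one. Write $\|d\phi_t\|$ for the maximum over $M$ of the operator norm.

\begin{tc}
Let $M$ be a compact l.c.K. manifold with a holomorphic flow without fixed points. If $\|d\phi_t\|=o(|t|)$ as $|t|\to\infty$, then $M$ admits a Vaisman metric. This fails with $O(|t|)$ in place of $o(|t|)$.
\end{tc}

The flows in the Vaisman criteria of \cite{KO} and \cite{Is} have $\|d\phi_t\|$ bounded. They have no fixed points, since by Liouville's theorem all orbits near a fixed point would be constant.

One question is left open. Inoue surfaces of type $S^+$ carry flows with neither fixed points nor drift. We expect that they are the only such examples, so that for $n\geq3$ any holomorphic vector field without zeros would yield a potential. We do not prove this.

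\section{Holomorphic flows on l.c.K. manifolds}

In this section and the next, $V$ may have zeros unless the contrary is stated. We identify forms on $M$ with their lifts and measure distances with $g$. We put $dd^c=2i\partial\bar\partial$ and write psh for plurisubharmonic. The facts from pluripotential theory that we quote can be found in \cite{De}. The letters $C,c$ denote positive constants which may change from line to line.

Put $\tau_t=\tau\circ\phi_t$, $\omega_t=\phi_t^*\omega$ and $\Omega_t=\phi_t^*\Omega=e^{\tau_t}\omega_t$. By compactness there is $L\geq1$ with
\begin{equation}\label{lip}
|\tau_t-\tau_{t'}|\leq L|t-t'|,\quad
\omega_t\leq e^{L|t-t'|}\omega_{t'},\quad
\Omega_t\leq e^{L|t-t'|}\Omega_{t'} .
\end{equation}
We fix \emph{uniform charts}. For each $q\in M$, the chart $z_q$ maps a neighbourhood of $q$ onto the unit ball, with $z_q(q)=0$, and its domain contains a ball of fixed radius around $q$. Moreover $dd^c|z_q|^2$ and $|z_q|$ agree with $\omega$ and $\operatorname{dist}(q,\cdot)$ up to a fixed factor $C_0$.

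Let $N=\Omega(V,JV)$, an automorphic function. For a holomorphic function $\zeta(w)$ on a disc, with $\zeta(0)=0$, set
\[
a^\zeta(x,r)=\int_{|w|<r}N(\phi_{\zeta(w)}x)\,|\zeta'(w)|^2dA(w),\qquad
\f^\zeta_r(x)=\frac1{2\pi}\int_0^r a^\zeta(x,s)\frac{ds}{s}.
\]
For $\zeta(w)=w$ we omit the superscript; this gives back $a(x,r)$. The next lemma is an integrated form of an identity used for homothetic vector fields in \cite{OV2}.

\begin{lm}\label{jensen}
The function $\f^\zeta_r\geq0$ is smooth and automorphic, and
\[
\Omega+dd^c\f_r^\zeta=\frac1{2\pi}\int_0^{2\pi}\Omega_{\zeta(re^{i\alpha})}\,d\alpha .
\]
If $\Omega=dd^c\Phi_0$ on a coordinate ball $B\subset\tilde M$, then $\Phi_0(x)+\f^\zeta_{|w|}(x)$ is psh in $(x,w)$.
\end{lm}

\begin{proof}
The pull-back of $\Omega$ by $(x,w)\mapsto\phi_{\zeta(w)}x$ has a smooth psh potential $\Phi$ on the product of $B$ and the disc. We may assume $\Phi(\cdot,0)=\Phi_0$. As $\Delta_w\Phi=N(\phi_{\zeta(w)}x)|\zeta'|^2$, Jensen's formula shows that the mean of $\Phi(x,\cdot)$ over $|w|=r$ is $\Phi_0(x)+\f^\zeta_r(x)$. All the assertions follow.
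\end{proof}

Take $\zeta(w)=w$, $r=|t|$, and keep only an arc of length at most $1$ around $t$. By \eqref{lip},
\begin{equation}\label{dom}
\Omega_t\leq C(1+|t|)\,(\Omega+dd^c\f_{|t|}).
\end{equation}

\subsection*{Proof of Theorem B}
Replacing $V$ by a complex multiple, it suffices to treat $\phi_1$. Suppose that its entropy is positive. By the variational principle, there is an ergodic measure $\nu$ with entropy $h_\nu>0$. Put $\lambda=\int_M(\tau_1-\tau)\,d\nu$. Passing to $-V$ preserves $h_\nu$ and changes the sign of $\lambda$, so we may assume $\lambda\geq0$.

Fix $\delta\in(0,1)$. Below, $m$ is a large integer, and $C_1,C_2$ depend neither on $m$ nor on $\delta$. By the theorems of Birkhoff and Egorov there is $E\subset M$, with $\nu(E)>1/2$, on which $|\tau_j-\tau-j\lambda|\leq\delta m$ for all $0\leq j\leq m$. By Katok's entropy formula \cite[Theorem 1.1]{Ka}, for small $\e$ and large $m$ the set $E$ contains $e^{mh_\nu/2}$ points which are $\e$-separated for the distance $\max_{0\le j\leq m}\operatorname{dist}(\phi_jx,\phi_jy)$. The open $\e/2$-balls around them for this distance are disjoint. Let $E_m$ be their union. Since $\tau_1-\tau$ is Lipschitz, we may take $\e$ so small that
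\begin{equation}\label{birk}
|\tau_j-\tau-j\lambda|\leq2\delta m\quad\text{on }E_m,\qquad 0\leq j\leq m .
\end{equation}

We first bound a volume from below, as in \cite{Gr}. Let $x$ be the centre of one of the balls. The map $y\mapsto(z_{\phi_jx}(\phi_jy))_{0\le j\leq m}$ identifies a part of this ball with a closed $n$-dimensional submanifold, through the origin, of a ball of radius $c\e$ in $\CC^{n(m+1)}$. By Lelong's inequality its volume is bounded below independently of $m$. Hence
\begin{equation}\label{lower}
\int_{E_m}\Big(\sum_{j=0}^m\omega_j\Big)^n\geq c\,\e^{2n}e^{mh_\nu/2}.
\end{equation}

For the upper bound, cover $M$ by the images of finitely many balls $B'\Subset B\subset\tilde M$, such that $\Omega=dd^c\Phi_0$ on $B$ with $\Phi_0$ and $\tau$ bounded. Put
\[
\ell=\delta m,\qquad \zeta(w)=-\ell\log(1-w),\qquad r_j=1-e^{-j/\ell}\quad(1\leq j\leq m).
\]
The injective function $\zeta$ maps $\{|w|\leq r_j\}$ into $[-\ell,j]+i[-2\ell,2\ell]$. By \eqref{lip}, \eqref{birk} and $\lambda\geq0$,
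\begin{equation}\label{area}
a^\zeta(x,r_j)\leq c_j:=e^{j\lambda+C_1\delta m}\qquad\text{for }x\in B\cap p^{-1}E_m .
\end{equation}
Define on $B$
\[
u_j=\Phi_0+\inf_{0<r\leq r_j}\big(\f^\zeta_r+c_j\log(r_j/r)\big).
\]
Kiselman's minimum principle \cite{Ki} says that if a psh function on $B\times\{0<|w|<r_j\}$ depends only on $(x,|w|)$, then its infimum over $w$ is psh or identically $-\infty$. So $u_j$ is psh by Lemma \ref{jensen}. Clearly $u_j\geq\Phi_0$. For $|w|\leq r_j/2\ell$ we have $|\zeta'|\leq2\ell$ and $|\zeta|\leq1$, so the choice $r=r_j/2\ell$ gives $u_j\leq C+c_j\log2\ell$.

On the open set $B\cap p^{-1}E_m$, inequality \eqref{area} shows that the infimum is attained at $r=r_j$. There $u_j$ is smooth, and $dd^cu_j$ is the mean of the forms $\Omega_{\zeta(r_je^{i\alpha})}$. If $|\alpha|\leq e^{-1/\delta}$, then $|1-r_je^{i\alpha}|$ lies between $1-r_j$ and $2(1-r_j)$, so $|\zeta(r_je^{i\alpha})-j|\leq3\ell$. On this set, therefore,
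\[
dd^cu_j\geq\pi^{-1}e^{-1/\delta}e^{-3L\ell}\,\Omega_j\geq c_j\,e^{-C_2\delta m}\omega_j .
\]
Thus $u=\Phi_0+\sum_ju_j/c_j$ is psh on $B$, with $|u|\leq m^2$, and $dd^cu\geq e^{-C_2\delta m}\sum_{j=0}^m\omega_j$ over $E_m$. The Chern--Levine--Nirenberg inequality gives $\int_{B'}(dd^cu)^n\leq Cm^{2n}$. Comparing with \eqref{lower}, we find $h_\nu\leq2nC_2\delta$. As $\delta$ is arbitrary, this is a contradiction. \hfill$\Box$

\subsection{Almost plurisubharmonic automorphic functions}
We now turn zero entropy into an inequality between forms. The argument is modelled on Yomdin's theorem \cite{Yo}, with psh functions in place of reparametrizations. Let $\rmax$ be a regularized maximum of two variables. It is smooth, convex and non-decreasing, lies between $\max$ and $\max+1$, and equals $\max$ when the arguments differ by at least $1$.

\begin{lm}\label{yomdin}
For every $\eta>0$ there is $C$ such that, for each $t\in\CC$, some smooth automorphic function $\psi_t$ satisfies
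\[
0\leq\psi_t\leq Ce^{\eta|t|}e^\tau,\qquad
e^\tau\omega_t\leq Ce^{\eta|t|}\,\Omega+dd^c\psi_t .
\]
\end{lm}

\begin{proof}
By \eqref{lip}, the estimate for $t'$ implies that for $t$, up to a factor $e^{L|t-t'|}$. Using finitely many rays and decreasing $\eta$, it is enough to treat one ray, say $\RR^+$. On this ray it is enough to treat $t=kl$, where $k$ is a fixed integer of our choice and $l\geq0$ is an arbitrary integer.

Put $F=\phi_k$. Given $x\in M$, use the coordinates $w_j=z_{F^jx}/\e$ near $F^jx$. If $\e$ is small in terms of $k$, the map $G_j=w_{j+1}\circ F\circ w_j^{-1}$ is defined for $|w|<3$, and $\log^+|G_j|\leq C_3k$, where $C_3$ is independent of $k$.

By descending induction we construct smooth psh functions $u_l,\dots,u_0$ on $\CC^n$ with $0\leq u_j\leq K_j(1+\log^+|w|)$. Take $u_l=\log(1+|w|^2)$ and $K_l=2$. Given $u_{j+1}$, put $K_j=2K_{j+1}(1+C_3k)+4$ and
\[
u_j=\rmax\big(u_{j+1}\circ G_j,\ K_j\log|w|-1\big).
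\]
This equals the first argument for $|w|\leq1$. It equals the second for $2\leq|w|<3$, and we extend it by the second. The required bound holds, and $K:=K_0+1\leq3(C_4k)^l$ with $C_4$ independent of $k$.

Let $Q=K(|w|^2-1)-1$ and $v=\rmax(u_0,Q)-Q$ for $|w|<3$. Then $v$ vanishes for $|w|\geq2$, and $0\leq v\leq5K$. The function $v+Q$ is psh, and equals $u_0$ for $|w|<1$. On the set
\[
\mathcal B(x)=\{y\in M : |w_j(F^jy)|<1\ \text{ for }0\leq j\leq l\}
\]
we have $u_0\circ w_0=\log(1+|w_l\circ F^l|^2)$, whose $dd^c$ is at least $\omega_{kl}/(4C_0\e^2)$. So $v_x=4C_0\e^2\,v\circ w_0$, extended by zero, satisfies $dd^cv_x+4C_0^2K\omega\geq0$ on $M$, and this form is at least $\omega_{kl}$ on $\mathcal B(x)$.

On each lift $U\subset\tilde M$ of the chart at $x$, multiply $v_x$ by the constant $\sup_Ue^\tau$. We obtain a smooth automorphic function $\tilde v_x$ with $0\leq\tilde v_x\leq CKe^\tau$. The form $dd^c\tilde v_x+CK\Omega$ is non-negative, and is at least $e^\tau\omega_{kl}$ over $\mathcal B(x)$. By Theorem B, $M$ is covered by at most $Ce^l$ of the sets $\mathcal B(x)$. The sum of the corresponding $\tilde v_x$ proves the estimate with the constant $C(eC_4k)^l$. For $k$ large this is at most $Ce^{\eta kl}$.
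\end{proof}

For $R\geq1$ put $S_R=\sum e^{\tau_t}$, the sum running over $t\in\ZZ+i\ZZ$ with $|t|\leq R$. By \eqref{lip},
\begin{equation}\label{SR}
a(\cdot,R)\leq CS_R,\qquad \f_R\leq CR\,S_R .
\end{equation}

\begin{pr}\label{key}
For every $\eta>0$ and all large $R$ there is a smooth automorphic function $\Psi$ such that
\[
S_R\leq\Psi\leq e^{\eta R}S_R,\qquad dd^c\Psi\geq S_R\,\omega-e^{\eta R}\,\Omega .
\]
\end{pr}

\begin{proof}
Let $|t|\leq R$ and $K=Ce^{\eta R/2}$. Apply Lemma \ref{yomdin} to $-t$ and pull back by $\phi_t$. Since also $dd^ce^{\tau_t}\geq-C\Omega_t$, the function $\chi_t=e^{\tau_t}+\psi_{-t}\circ\phi_t$ satisfies
\[
e^{\tau_t}\leq\chi_t\leq2Ke^{\tau_t},\qquad dd^c\chi_t\geq e^{\tau_t}\omega-2K\Omega_t .
\]
By \eqref{dom}, $dd^c(\chi_t+CKR\,\f_{|t|})\geq e^{\tau_t}\omega-CKR\,\Omega$. Sum these functions over the $O(R^2)$ lattice points and use \eqref{SR}.
\end{proof}

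\section{Flows with drift}

We shall show that each condition of Theorem A is equivalent to the existence of smooth automorphic functions $f_1,f_2$ with
\begin{equation}\label{flux}
Vf_1+(JV)f_2\geq N .
\end{equation}
The main point is to derive \eqref{flux} from drift.

\subsection{The asymptotic cycle}
Assume that the flow drifts. For a smooth function $b$ on $\tilde M$ with $\Gamma$-invariant differential, the limit
\[
\kappa(b)=\lim_{s\to+\infty}\frac1s\max\,(b\circ\phi_s-b)
\]
exists by subadditivity. If $\kappa(\tau)\leq0$ for each of the fields $\pm V,\pm JV$, then $\tau_t-\tau=o(|t|)$ uniformly, contrary to our assumption. Replacing $V$ by a complex multiple does not affect the solvability of \eqref{flux}. So we normalize $\kappa(\tau)=1$.

Call a real number $\xi$ the \emph{generic rate} of $b$ if the following holds. For each $\e>0$ there is a proper flow-invariant analytic subset $P\subset M$ such that, on every compact subset of $\tilde M\setminus p^{-1}P$,
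\[
|b\circ\phi_s-b-\xi s|\leq\e s\qquad\text{for all large }s .
\]
The generic rate is unique when it exists. It is linear in $b$ and vanishes for bounded $b$.

\begin{lm}\label{rate}
Every such function $b$ has a generic rate. The rates define a linear form $\xi$ on $H^1(M,\RR)=\operatorname{Hom}(\Gamma,\RR)$, with $\xi(\log\rho)=1$.
\end{lm}

Thus almost all orbits have the same asymptotic cycle in the sense of Schwartzman \cite{Sc}.

\begin{proof}
By linearity it suffices to show that $\sigma=\tau+b$ has generic rate $\kappa(\sigma)$ whenever $db$ is $C^1$-small.

Take $\Psi$ from Proposition \ref{key}, with $\eta=1/8$ and $R$ an integer. It is strictly psh on the set $\mathcal F=\{\Psi\geq e^{R/2}e^\tau\}$, which is compact modulo $\Gamma$. For $db$ small, $\Psi'=e^b\Psi$ is also strictly psh on $\mathcal F$, and $|db(V)|\leq1/8$. In particular $\kappa(\sigma)\geq7/8$. Given $\e$, choose $z$ with $\max(3/4,\kappa(\sigma)-\e/2)<z<\kappa(\sigma)$, and put
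\[
\psi_m=\max_{0\leq j\leq m}e^{-jzR}\,\Psi'\circ\phi_{jR}.
\]
Suppose that an index $j\geq1$ attains the maximum at $x$, and let $y=\phi_{jR}x$. Comparison with the index $j-1$ gives
\[
\Psi(y)\geq e^{(z-1/8)R}\Psi(\phi_{-R}y)\geq e^{5R/8}S_R(\phi_{-R}y)\geq e^{5R/8}e^{\tau(y)} .
\]
So $y\in\mathcal F$, and the $j$-th term is psh near $x$. Consequently, if $\chi$ is a local smooth psh function such that $\Psi'+\chi$ is psh, then $\psi_m+\chi$ is psh for all $m$.

Consider functions $\psi$ for which $e^{-\sigma}\psi$ is $\Gamma$-invariant, with the norm $\|\psi\|=\int_Me^{-\sigma}|\psi|\,\omega^n$. Since $z<\kappa(\sigma)$, we have $\max e^{-\sigma}\psi_m\to\infty$. The sub-mean value inequality then gives $\|\psi_m\|\to\infty$. Hence a subsequence of $\psi_m/\|\psi_m\|$ converges to a psh function $\psi\geq0$ of norm $1$. From $\psi_m\leq\Psi'+e^{-zR}\psi_m\circ\phi_R$ we get
\begin{equation}\label{grow}
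\psi\circ\phi_R\geq e^{zR}\psi .
\end{equation}

The non-negative psh functions in this space which satisfy \eqref{grow} form a closed convex flow-invariant cone, with compact base $\{\|\psi\|=1\}$. By Zorn's lemma it has a minimal non-zero closed convex invariant subcone. Each $\phi_t$ has an eigenvector in this subcone, by Schauder's theorem. The eigenvectors with that eigenvalue again form such a subcone, so $\phi_t$ acts on it as a scalar. We may therefore assume
\[
\psi\circ\phi_t=e^{\Re(\lambda t)}\psi\quad(t\in\CC),\qquad \Re\lambda\geq z .
\]
For each local holomorphic function $h$, the function $e^{\Re h(x)}\psi(x)=\psi(\phi_{h(x)/\lambda}x)$ is psh. It follows that $u=\log\psi$ is psh. Also $u\leq\sigma+C$.

The Lelong numbers of $u$ are invariant under $\Gamma$ and the flow. By Siu's theorem \cite{Si}, the points where they are at least $c=\e/4L$ form the preimage of a proper invariant analytic subset $P\subset M$. For $x$ in a compact set disjoint from $p^{-1}P$ and for small $r$, we have
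\begin{equation}\label{lelong}
\max_{\operatorname{dist}(x,y)\leq r}u(y)\geq c\log r-C .
\end{equation}
Indeed, in a chart the maximum over a ball is continuous in the centre and convex in $\log r$, and its slope tends to the Lelong number as $r\to0$. So near each such point there is a common chord of slope less than $c$, and convexity gives \eqref{lelong}.

Take $r=e^{-Ls}$ and a point $y$ attaining the maximum. Then $\operatorname{dist}(\phi_sx,\phi_sy)\leq1$, so
\[
\sigma(\phi_sx)\geq\sigma(\phi_sy)-C\geq u(y)+zs-C\geq(\kappa(\sigma)-3\e/4)\,s-C .
\]
The opposite bound holds by the definition of $\kappa(\sigma)$.
\end{proof}

\subsection{Exactness outside an analytic subset}
Along a generic orbit $\Omega$ is expanded, whereas we need a contraction. We obtain one by changing the absolute value on the finitely generated field $\KK=\QQ(\rho(\Gamma))\subset\RR$. Archimedean absolute values are always taken to come from embeddings in $\CC$.

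\begin{lm}\label{place}
There is an absolute value $v$ on $\KK$ with $\xi(\log|\rho|_v)<0$.
\end{lm}

\begin{proof}
Write $\xi(\log|\rho|_v)=\sum_i\xi_i\log|r_i|_v$ with $\xi_i\in\RR$ and $r_i\in\rho(\Gamma)$. Suppose that this is non-negative for all $v$. The field $\KK$ is a finite extension of a purely transcendental field $\KK_0=\QQ(y_1,\dots,y_e)$, $e\geq0$. For an absolute value $w$ on $\KK_0$,
\[
\Sigma(w):=\sum_i\xi_i\log|\mathrm{Nm}_{\KK/\KK_0}r_i|_w=\sum_{v|w}n_v\,\xi(\log|\rho|_v)\geq0,
\]
where the $n_v$ are the local degrees. Factoring the norms into primes of $\ZZ[y_1,\dots,y_e]$, we can write $\Sigma(w)=\sum_\pi c_\pi\log|\pi|_w$, a finite sum with $c_\pi$ independent of $w$. The $\pi$-adic absolute value gives $c_\pi\leq0$. Next choose an embedding of $\KK_0$ in $\CC$ for which all these primes have modulus greater than $1$. It shows that every $c_\pi$ vanishes. But $\Sigma>0$ for the given real embedding, because $\xi(\log\rho)=1$. This is a contradiction.
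\end{proof}

The use of Yomdin's inequality in the next proof is similar to that of Arnaud and Fejoz \cite{AF} in conformally symplectic dynamics.

\begin{pr}\label{exact}
If a holomorphic flow drifts, there is a proper flow-invariant analytic subset $P\subset M$ such that $\Omega$ is the differential of an automorphic $1$-form over $M\setminus P$. Moreover, \eqref{flux} has a solution.
\end{pr}

\begin{proof}
Take $v$ from Lemma \ref{place} and a smooth $b$ with $b\circ\gamma=b+\log|\rho(\gamma)|_v$. By Lemma \ref{rate} there are $P$ and $\delta>0$ such that, on each compact subset of $\tilde M\setminus p^{-1}P$, we have $b\circ\phi_s\leq-\delta s$ for large $s$.

Let $\KK_\rho$ be the local system whose cochains are the $\KK$-valued cochains $\beta$ on $\tilde M$ with $\gamma^*\beta=\rho(\gamma)\beta$. Consider a class $\beta\in H^2(M,\KK_\rho)$ and a cycle $Y=\sum c_i\Delta_i$ of the dual chain complex. Here $c_i\in\KK$, and the $\Delta_i$ are smooth singular simplices in $\tilde M\setminus p^{-1}P$. We claim that $\beta(Y)=0$. Since $\beta(Y)=\beta(\phi_sY)$, it suffices to prove that $|\beta(\phi_sY)|_v\to0$ as the integer $s$ tends to $+\infty$.

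Suppose $v$ is archimedean. After embedding $\KK$ in $\CC$, we represent $\beta$ by an equivariant closed $2$-form. Its $g$-norm is at most $Ce^b$. By Yomdin's theorem \cite{Yo}, the exponential growth rate of the area of a smooth simplex under a $C^\infty$ map is at most the topological entropy. So Theorem B gives $|\beta(\phi_sY)|_v\leq Ce^{-\delta s}e^{o(s)}$.

Suppose $v$ is non-archimedean. Lift a triangulation of $M$ to $\tilde M$ and represent $\beta$ by a simplicial cocycle. Its value on a simplex has absolute value at most $C\max e^b$, the maximum being taken over that simplex. Subdivision and simplicial approximation replace $\phi_sY$ by a homologous cycle $\sum c_i\Delta_i'$, where $\Delta'_i$ is an integral simplicial chain within a fixed distance of $\phi_s\Delta_i$. The ultrametric inequality gives $|\beta(\phi_sY)|_v\leq Ce^{-\delta s}$. The claim follows.

Now extend scalars along the original inclusion $\KK\subset\RR$. The restriction $H^2(M,\RR_\rho)\to H^2(M\setminus P,\RR_\rho)$ is zero, which proves the first assertion.

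The class of $\Omega$ therefore comes from $H^2(M,M\setminus P;\RR_\rho)$. By duality this group is generated by the hypersurfaces in $P$, with local coefficients. So $\Omega$ is cohomologous to an automorphic current $\mathcal D=\sum\alpha_j[D_j]$, a locally finite real combination of irreducible hypersurfaces $D_j\subset p^{-1}P$. Locally $\mathcal D=dd^cG_U$, where $G_U=\frac1{2\pi}\sum\alpha_j\log|h_j|$ and $h_j$ is a reduced equation of $D_j$. A partition of unity on $M$ yields an automorphic function $G$ which differs locally from $G_U$ by a smooth function. Then $\Theta=\mathcal D-dd^cG$ is smooth, and $\Omega=\Theta+d\mu$ for a smooth automorphic $1$-form $\mu$.

The flow preserves each $D_j$. Hence $(Vh_j)/h_j$ is holomorphic, so $VG$ and $(JV)G$ extend smoothly across $p^{-1}P$. Outside $p^{-1}P$ we have $\Theta(V,JV)=-V^2G-(JV)^2G$. Since $[V,JV]=0$, the smooth automorphic functions
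\[
f_1=\mu(JV)-VG,\qquad f_2=-\mu(V)-(JV)G
\]
satisfy $Vf_1+(JV)f_2=N$.
\end{proof}

\subsection*{Proof of Theorem A}
Now $V$ has no zeros, so $N$ is comparable to $e^\tau$.

Assume \eqref{flux}. The divergence theorem on the disc $|t|<r$ gives
\[
a(x,r)\leq C\int_{|t|=r}e^{\tau_t(x)}|dt|\leq C'\,\frac{\partial a}{\partial r}(x,r).
\]
Hence $a(x,r)\geq c\,e^{\tau(x)}e^{r/C'}$ for all $x$ and all $r\geq1$. This proves (1), (2) and the last assertion. By \eqref{SR}, $S_R\geq c\,e^{R/C'}e^\tau$. Apply Proposition \ref{key} with $\eta<1/C'$ and $R$ large. The function $\Psi$ is then positive, automorphic and strictly psh on all of $\tilde M$. So $\Psi^{-1}dd^c\Psi$ descends to an l.c.K. metric with potential, with Lee form $-d\log\Psi$ cohomologous to $\theta$. This is (3).

Conversely, (1) implies \eqref{flux} by Proposition \ref{exact}. If (3) holds with potential $\f$, take $f_1=C\,V\f$ and $f_2=C\,(JV)\f$ with $C$ large.

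Finally, suppose that \eqref{flux} has no solution; we argue as in Sullivan \cite{Su}. The functions $e^{-\tau}(Vf_1+(JV)f_2)$ form a subspace of $C^0(M)$ containing no positive function. By the Hahn--Banach theorem, some probability measure $\nu$ annihilates this subspace. Then $\int e^{-\tau}(N\circ\phi_t)\,d\nu$ is independent of $t$, so $\int e^{-\tau}a(\cdot,r)\,d\nu=cr^2$. By Fatou's lemma, (2) fails. \hfill$\Box$

\medskip
As for Corollary A$_1$, the flows in (a) have no fixed points and they drift. For (b), recall that in dimension $n\geq3$ every compact l.c.K. manifold with potential has a holomorphic vector field without zeros \cite[\S3]{Pe}. It remains to apply Theorem A in both directions.

\section{Examples}

\subsection{Hopf manifolds}
Let $M=(\CC^n\setminus\{0\})/\langle A\rangle$, where $A$ is a linear contraction. It has an l.c.K. metric with potential \cite{OV1}. Every invertible matrix $B$ commuting with $A$ defines a flow $e^{tB}$ without fixed points, which drifts for this metric. If $A=\frac12I$ and $B=\operatorname{diag}(1,i,-1)$, no non-trivial real one-parameter subgroup of the flow is relatively compact. Such flows are outside the scope of \cite{KO,OV2,Is}. If $n=2$, $B=I$ and $A$ is not diagonalizable, then $M$ has no Vaisman metric \cite{Be}.

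\subsection{Blow-ups}
On the standard Hopf manifold, the flow $z_1\mapsto e^tz_1$ drifts and fixes the hypersurface $z_1=0$. It lifts to the blow-up at a point of this hypersurface. The blow-up is l.c.K. \cite{Tr,Vu}. It contains a rational curve, so it has no metric with potential. Hence fixed points cannot be allowed in Theorem A.

\subsection{Inoue surfaces}\label{inoue}
An Inoue surface of type $S^+$ with real parameter \cite{In} is a quotient of $\{(w,z)\in\CC^2: y=\Im w>0\}$. The forms
\[
e_1=\frac{dw}{y},\qquad e_2=dz-\frac{\Im z}{y}\,dw
\]
descend to it, and $|e_1|^2+|e_2|^2$ is Tricerri's l.c.K. metric \cite{Tr}, with $\tau=-\log y$. The flow $\phi_t(w,z)=(w,z+t)$ descends as well. It has no fixed points and no drift, and $a(x,r)=\pi r^2/y$. Since $\phi_t^*e_1=e_1$ and $\phi_t^*e_2=e_2-(\Im t)e_1$, we have $\|d\phi_t\|\leq1+|t|$. Inoue surfaces have no l.c.K. metric with potential \cite{Ot}. So the growth rates in Theorem A(2) and Theorem C are both optimal.

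\section{Flows of sublinear growth}

In this section $V$ has no zeros and $\Lambda(r):=\max_{|t|\leq r}\|d\phi_t\|=o(r)$.

\begin{lm}\label{cubic}
$M$ admits an l.c.K. metric with potential.
\end{lm}

\begin{proof}
Let $X$ be a unit tangent vector at $x$. Since $\Omega$ is closed, Stokes' formula expresses the derivative of $a(\cdot,r)$ along $X$ as the integral of $\Omega(d\phi_tX,\cdot)$ over the boundary of the disc. Hence
\[
|X\,a(\cdot,r)|\leq C\Lambda(r)\int_{|t|=r}e^{\tau_t(x)}|dt|\leq C'\Lambda(r)\,\frac{\partial a}{\partial r}(x,r).
\]
Choose $\gamma\in\Gamma$ with $\rho(\gamma)\geq8$, and a unit speed path $x(s)$ from $x$ to $\gamma x$. For large $r$, the function $s\mapsto a(x(s),r-C's\Lambda(r))$ is non-increasing, and the radius stays above $r/2$. Therefore
\[
a(x,r)\geq a(\gamma x,r/2)\geq8\,a(x,r/2).
\]
So $a(x,r)\geq c_xr^3$ for large $r$, and Theorem A applies.
\end{proof}

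\begin{lm}\label{bounded}
If $M$ embeds holomorphically in a Hopf manifold $(\CC^q\setminus\{0\})/\langle A\rangle$ with $A$ linear, then $\|d\phi_t\|$ is bounded.
\end{lm}

\begin{proof}
Let $\hat M\subset\CC^q\setminus\{0\}$ be the preimage of $M$, and let $\chi$ be the characteristic polynomial of $A$. The holomorphic functions on $\hat M$ annihilated by $\chi(A^*)$ are sections of a flat bundle on $M$, so they form a finite-dimensional space. This space contains the coordinates and is invariant under $A$ and the flow. Embedding $\hat M$ in its dual, we may assume that $\hat M$ spans $\CC^q$ and that $\phi_t=e^{tB}$, where $B$ commutes with $A$.

Let $G\subset GL(q,\CC)$ be the Zariski closure of the commutative group generated by $A$ and the $e^{tB}$. By the Remmert--Stein theorem, $\hat M\cup\{0\}$ is analytic. Its ideal $I$ at $0$ equals $\bigcap_j(I+\mathfrak m^j)$, so the stabilizer of $I$ is Zariski closed. Thus $G$ preserves the germ of $\hat M$ at $0$. As $G$ commutes with $A$, it preserves $\hat M$ and acts on $M$.

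Write $G=K\times\exp(\mathfrak a\oplus\mathfrak n)$, where $K$ is compact, $\mathfrak a$ consists of diagonalizable matrices with real eigenvalues, and $\mathfrak n$ consists of nilpotent matrices. Let $A\in Ke^{W_A}$ with $W_A\in\mathfrak a\oplus\mathfrak n$. The group $K\exp(\RR W_A)$ is compact modulo $\langle A\rangle$, so it acts on $M$ with bounded derivative. It suffices to show that $W\in\RR W_A$ whenever $W\in\mathfrak a\oplus\mathfrak n$ satisfies $\|de^{sW}\|=o(|s|)$ on $M$ for real $s$.

Choose a smooth function $\ell$ on $\hat M$ with $\ell\circ A=\ell-1$. The function $\ell\circ e^{sW}-\ell$ on $M$ has oscillation $o(|s|)$. Its mean for an invariant probability measure is $bs$, with $b$ constant. Replacing $W$ by $W+bW_A$, we may assume $b=0$. Then $\log|e^{sW}y|=o(|s|)$ as $s\to\pm\infty$, for every $y\in\hat M$. Since $\hat M$ spans $\CC^q$, the matrix $W$ is nilpotent.

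Fix $y\in\hat M$ and $r>0$. The curve $y(s)=e^{sW}y$ is polynomial, of degree less than $q$. Let $s_0$ maximize $\ell(y(s))$ on $[0,r]$, and choose $j\in\ZZ$ with $0\leq\ell(A^jy(s_0))\leq1$. The polynomial curve $A^jy(s)$, $s\in[0,r]$, lies in the bounded set $\{\ell\leq1\}$. By Markov's inequality its derivative is $O(1/r)$. As $\{0\leq\ell\leq1\}$ is compact, the vector field induced by $W$ on $M$ has length $O(1/r)$ at the image of $y(s_0)$. Transporting it by $e^{-s_0W}$, we see that its length at the image of $y$ is $o(r)\cdot O(1/r)$. Letting $r\to\infty$ gives $Wy=0$. Hence $W=0$.
\end{proof}

\subsection*{Proof of Theorem C}
If $\|d\phi_t\|$ is bounded, the closure of the flow is a compact torus of biholomorphisms whose Lie algebra contains $V$ and $JV$. Then $M$ has a Vaisman metric by Istrati's theorem \cite{Is}, recalled in the Introduction.

By Lemma \ref{cubic}, $M$ has a metric with potential. If $n\geq3$, it therefore embeds in a linear Hopf manifold \cite{OV1,OV3}, and Lemma \ref{bounded} applies.

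Let $n=2$. The surface $M$ contains no rational curve, so it is minimal. If it is not of class VII, it has a Vaisman metric \cite{Be}. Otherwise $b_2=c_2=0$, since $V$ has no zeros, and $M$ is a Hopf or an Inoue surface \cite{Te}. The second case is excluded by \cite{Ot}. In the first, $M$ is finitely covered by a primary Hopf surface, defined by a contraction $(z_1,z_2)\mapsto(\alpha z_1+\lambda z_2^m,\beta z_2)$. The map $(z_1,z_2,z_2^m)$ embeds this cover in a linear Hopf manifold. By Lemma \ref{bounded}, $\|d\phi_t\|$ is bounded on the cover, hence on $M$.

The last assertion of the theorem was shown in \S\ref{inoue}. \hfill$\Box$

\end{document}
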